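# Global well-posedness and fast condensation limit for the thermodynamically refined moist primitive equations with saturation adjustment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cloud models commonly treat condensation as instantaneous: air is never supersaturated, and cloud water exists only at saturation. The condensation rate is then an unknown measure and the cloud edge is a free boundary. We prove that the three-dimensional viscous primitive equations with this closure, warm-rain microphysics, and moisture-dependent gas constant and heat capacity are globally well-posed for large data. We also derive them from the finite-rate model of Hittmeir, Klein, Li and Titi. As the condensation time $\varepsilon$ tends to zero, the finite-rate solutions remain uniformly Lipschitz in space and converge uniformly, outside an initial layer, at the optimal rate $\varepsilon^{1/3}$. We assume a common eddy diffusivity for heat and water, and explicit structural inequalities that hold in the Earth's troposphere.

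## 1. Introduction

Water vapor condenses on cloud droplets within seconds, while the surrounding flow evolves over minutes to days. Most bulk cloud schemes therefore do not prescribe a condensation rate. They use *saturation adjustment* [SO, GS], which imposes
$$
q_v\le q_{vs}(p,T),\qquad q_c\ge 0,\qquad q_c\,\big(q_{vs}(p,T)-q_v\big)=0 \tag{1}
$$
on the vapor and cloud water mixing ratios. The same constraints appear in asymptotic theories of moist flow, where they are obtained formally by letting the rate constants tend to infinity [KM, HK, BKM].

The rigorous theory has mainly concerned explicit condensation rates. Coti Zelati et al. [CZH] treated the primitive equations with one moisture variable and a Heaviside switch. Hittmeir, Klein, Li and Titi proved global well-posedness for vapor, cloud water and rain with constant thermodynamic coefficients, first for a given velocity [HKLT1] and then for the primitive equations [HKLT2], building on Cao and Titi [CT]. In [HKLT3] they treated the refined thermodynamics of [HK] for a given velocity. For compressible versions, global solutions are known near equilibria [BHMZ, MZ].

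Three further works are closest to ours. Cao et al. [CHTTW] impose $q_v\le q_{vs}$ through a quasi-variational inequality and prove existence for a given velocity. Li and Titi [LT] justify the limit of instantaneous precipitation, with a rate, in a two-dimensional tropical model without cloud water. Remond-Tiedrez, Smith and Stechmann [RSS] analyse the cloud edge in an elliptic inversion problem. We know of no earlier well-posedness or convergence theorem for the primitive equations under (1).

Here we prove both, for the thermodynamics of [HKLT3]. Following common practice in meteorology [PS] and in the theory of fast reactions [Ev], we use variables that are conserved by condensation. Because the heat capacity varies, the enthalpy equation contains a product of gradients. This causes two difficulties.

First, the product has no sign, so the energy estimate of [HKLT2] is lost. The temperature bound of [HKLT3] cannot replace it, since that bound presupposes control of the vertical velocity. We construct a corrected moist potential temperature, which bounds $T$ independently of both the velocity and the condensation rate.

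Second, both gradients jump at the cloud edge, so their product is not Lipschitz in the conserved variables. For the difference of two solutions we rewrite it as a divergence plus the difference times a measure, and show that this measure has a small heat potential. One estimate in the supremum norm then gives both uniqueness and the convergence rate.

The model is described in the next two subsections. Section 2 contains the boundary conditions and the two theorems, which are proved in Sections 3 and 4.

### 1.1. Governing equations

We use pressure coordinates $(x,y,p)$. The velocity is $u=(v,\omega)$, with horizontal part $v$, and $\frac{d}{dt}=\partial_t+u\cdot\nabla$. The primitive equations are
$$
\frac{dv}{dt}+f_0v^\perp+\nabla_h\Phi=\mathcal D^uv,\qquad \partial_p\Phi=-\frac{\widetilde RT}{p},\qquad \nabla\cdot u=0, \tag{2}
$$
with a constant Coriolis parameter $f_0$. The mixing ratios $q=(q_v,q_c,q_r)$ and the temperature satisfy the equations of [HKLT3]:
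$$
\begin{aligned}
\frac{dq_v}{dt}-\mathcal Dq_v&=S_{ev}-S,\\
\frac{dq_c}{dt}-\mathcal Dq_c&=S-S_{ac}-S_{cr},\\
\frac{dq_r}{dt}-\mathcal Dq_r&=-V\partial_p(\varrho q_r)+S_{ac}+S_{cr}-S_{ev},\\
\frac{dT}{dt}-\mathcal DT&=\kappa\frac Tp\,\omega-\frac{c_lq_r}{N}V\partial_pT+\frac{L(T)}{N}(S-S_{ev}).
\end{aligned}\tag{3}
$$
Here $S$ is the condensation rate, $V$ is the constant fall speed of rain, and $\varrho=p/(R_d\bar T)$ for a smooth positive profile $\bar T(p)$. The diffusion operator is
$$
\mathcal D=\mu\Delta_h+\partial_p(a\,\partial_p),\qquad a=\nu(g\varrho)^2,\qquad \mu,\nu>0,
$$
and $\mathcal D^u$ has the same form with its own positive constants. With $q_T=q_v+q_c+q_r$,
$$
\widetilde R=\frac{R_d+R_vq_v}{1+q_T},\qquad N=c_{pd}+c_{pv}q_v+c_l(q_c+q_r),\qquad \kappa=\frac{\widetilde R}{N}.
$$
The latent heat is affine and vanishes at $T_{crit}>0$:
$$
L(T)=-c_\Delta\vartheta,\qquad \vartheta=T-T_{crit},\qquad c_\Delta=c_l-c_{pv}>0 .
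$$
We write $U=(T,q_v,q_c,q_r)$.

### 1.2. Source terms and saturation adjustment

For evaporation, collection and autoconversion we use the Kessler-type laws of [KM, HKLT3],
$$
S_{ev}=C_{ev}\widetilde RT\,q_r^\beta(q_{vs}-q_v)^+,\qquad S_{cr}=C_{cr}q_cq_r,\qquad S_{ac}=C_{ac}(q_c-q_{ac}^*)^+,
$$
with nonnegative constants and any $\beta\in(0,1]$. Condensation on the time scale $\varepsilon\in(0,1]$ is given by
$$
S=\frac1\varepsilon\big(C_{cd}\,s\,q_c+C_{cn}\,s^+\big),\qquad s=q_v-q_{vs}(p,T),\qquad C_{cd},C_{cn}>0. \tag{4}
$$
The case $\varepsilon=0$ denotes saturation adjustment: (1) replaces (4), and $S$ is unknown.

We fix $q^*>0$, put $E=R_d/R_v$, and make two standing hypotheses.

**(H1)** The function $q_{vs}:[p_1,p_0]\times\mathbb R\to[0,q^*]$ is smooth, vanishes for $T\notin(0,T_{crit})$, and satisfies
$$c_{pd}-c_\Delta q^*+L\,\partial_Tq_{vs}>0.$$

**(H2)** With $\kappa_1=\max\{R_d/c_{pd},R_v/c_{pv}\}$, we have $q^*\le E/6$ and $\kappa_1\ln(p_0/p_1)\le1$.

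Here $p_0>p_1>0$ are the pressures at the bottom and the top. For air, (H2) allows vapor mixing ratios up to $0.1$ and pressure ratios up to $30$. In that range $c_{pd}>c_\Delta q^*$, so the inequality in (H1) holds wherever $q_{vs}$ increases with $T$, as it does under the Clausius–Clapeyron law. It restricts only the artificial cutoff at high temperatures. Admissible cutoffs exist because $\int^{T_{crit}}dT/L=\infty$.

Condensation conserves
$$
\xi=(H,q_T,q_r),\qquad H=N\vartheta,
$$
where $H$ is the moist enthalpy up to an affine function of $q_T$. Since $N=c_{pd}+c_lq_T-c_\Delta q_v$, the state $U$ is a smooth function of $(\xi,q_v)$, and also of $(\xi,q_c)$. By (H1), at fixed $(p,\xi)$ and for $q_v\le q^*$,
$$
\frac{\partial s}{\partial q_v}=1+\frac LN\partial_Tq_{vs}\in[\gamma_0,\gamma_1],\qquad \gamma_0>0. \tag{5}
$$
This remains true for slightly negative $q_T$. We have $s\le0$ at $q_v=0$ and $s\ge0$ at $q_v=q^*$. Thus $s$ has a unique zero $q_s(p,\xi)\in[0,q^*]$, which is smooth. Define
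$$
d=q_s-q_v,\qquad w=q_c-d=q_T-q_r-q_s(p,\xi),\qquad \rho=\min\{q_c,d\}=q_c-w^+ .
$$
Then $s=-\gamma d$ with $\gamma\in[\gamma_0,\gamma_1]$, so (1) is equivalent to $\rho=0$. We denote by $\mathcal U(p,\xi)$ the *adjusted state*, determined by $\xi$ and $q_c=w^+$. It is a smooth function of $(\xi,w^+)$.

Adjustment preserves the conditions $U\ge0$, $q_v\le q^*$. This is clear for $q$. If the adjusted temperature were negative, then $H<0$ and the adjusted $q_v$ would vanish. Then neither $N$ nor $T=T_{crit}+H/N$ could have decreased, a contradiction.

## 2. Formulation of the problem and main results

Let $\mathcal M=\mathbb T^2\times(p_1,p_0)$ and $\Gamma_i=\mathbb T^2\times\{p_i\}$. For each component $f$ of $U$ we impose
$$
\begin{aligned}
\Gamma_0:&\quad \partial_pv=0,\quad\omega=0,\quad \partial_pf=\alpha_f(f_b-f),\\
\Gamma_1:&\quad \partial_pv=0,\quad\omega=0,\quad \partial_pf=0 .
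\end{aligned}\tag{6}
$$
The $\alpha_f\ge0$ are constants. The functions $f_b(x,y,t)\ge0$ are smooth, and $q_{v,b}\le q^*$. Writing $\bar v$ for the vertical average of $v$, we call initial data *admissible* if
$$
v_0\in W^{9/5,10}(\mathcal M),\quad \partial_pv_0|_{\partial\mathcal M}=0,\quad \nabla_h\cdot\bar v_0=0,\qquad 0\le U_0\in W^{1,\infty}(\mathcal M),\quad q_{v0}\le q^* .
$$
The datum $U_0$ need not satisfy (1) or (6).

The measure $S$ may charge the boundary. We therefore use test functions $\phi\in C_c^\infty(\overline{\mathcal M}\times(0,\mathcal T))$, and $\operatorname{div}Y$ always means $\phi\mapsto-\iint Y\cdot\nabla\phi$. With $A=\operatorname{diag}(\mu,\mu,a)$, put
$$
\mathcal Lf=\partial_tf-\operatorname{div}(A\nabla f),\qquad \mathcal Pf=\mathcal Lf+u\cdot\nabla f,\qquad \langle X,Y\rangle=AX\cdot Y,\qquad |X|_A^2=\langle X,X\rangle .
$$
Let $d\sigma$ be surface measure on $\partial\mathcal M$. For smooth $f$ we have $\mathcal Lf=(\partial_t-\mathcal D)f+a\,\partial_nf\,d\sigma$. For spatially Lipschitz $f$,
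$$
u\cdot\nabla f=\operatorname{div}(uf),\qquad \partial_pf=\operatorname{div}(fe_p)+fn_p\,d\sigma. \tag{7}
$$
Let $\mathcal Y$ be the space of $f\in C(\overline{\mathcal M}\times[0,\mathcal T])$ such that $\nabla f\in L^\infty$ and $\mathcal Lf$ is a finite measure.

A *solution* on $[0,\mathcal T]$ is a pair $v\in W^{2,1}_{10}(\mathcal M\times(0,\mathcal T))$, $U\in\mathcal Y^4$, with $U\ge0$ and $q_v\le q^*$, that has the following properties.

- Equation (2) and its boundary conditions hold, and $v(0)=v_0$.
- For each component $f$ of $U$, the measure $\mathcal Pf$ equals the right-hand side in (3) plus $B_f=a\alpha_f(f_b-f)\,d\sigma|_{\Gamma_0}$.
- If $\varepsilon>0$, then (4) holds and $U(0)=U_0$.
- If $\varepsilon=0$, then $S$ is a finite measure, (1) holds, and $U(0)=\mathcal U(p,\xi(U_0))$.

The last initial condition reduces to $U(0)=U_0$ when $U_0$ satisfies (1). The norms of solutions in the two theorems are taken over $\mathcal M\times(0,\mathcal T)$.

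**Theorem 1.** *For all admissible data and every $\mathcal T>0$, the problem with $\varepsilon=0$ has exactly one solution $(v,U)$ on $[0,\mathcal T]$. Its conserved variables $\xi$ belong to $W^{2,1}_{10}$ away from $t=0$. On bounded sets of admissible data, any two solutions satisfy*
$$
\|(v'-v,U'-U)\|_{L^\infty}+\|\nabla(v'-v)\|_{L^{10}}\le C\big(\|v_0'-v_0\|_{W^{1,\infty}}+\|U_0'-U_0\|_{L^\infty}\big).
$$

**Theorem 2.** *Fix admissible data and $\mathcal T>0$, and let $(v,U)$ be the solution from Theorem 1. For every $\varepsilon\in(0,1]$ there is a solution $(v^\varepsilon,U^\varepsilon)$ on $[0,\mathcal T]$ with these data. Every such solution satisfies, with $C$ independent of $\varepsilon$,*
$$
\|(v^\varepsilon,U^\varepsilon)\|_{L^\infty}+\|\nabla(v^\varepsilon,U^\varepsilon)\|_{L^\infty}\le C,
$$
$$
\|(v^\varepsilon-v,\xi^\varepsilon-\xi)\|_{L^\infty}+\|\nabla(v^\varepsilon-v)\|_{L^{10}}\le C\varepsilon^{1/3},\qquad
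|U^\varepsilon-U|\le C\Big(\varepsilon^{1/3}+\frac{\varepsilon}{\varepsilon+t}\Big).
$$
*The exponent is optimal. If $U$ has a regular cloud edge point, that is, a point of $\mathcal M\times(0,\mathcal T)$ where $w=0$ and $\nabla w\ne0$, then on every neighborhood $\mathcal O$ of that point*
$$
\liminf_{\varepsilon\to0}\ \varepsilon^{-1/3}\|U^\varepsilon-U\|_{L^\infty(\mathcal O)}>0 .
$$

**Remark 1.** The wind, temperature, cloud water, rain water and all initial gradients may be arbitrarily large. Hypothesis (H2) is used only to bound the temperature. In contrast to [HKLT3], the domain is horizontally periodic, the data are Lipschitz, and the four scalars share one diffusion operator. The last restriction is essential to our proof, and the case of unequal diffusivities remains open.

Below, $C$ and $c$ are positive constants depending on $\mathcal T$, the parameters, the boundary data and a bound for the norms of the initial data. They do not depend on $\varepsilon$. Subscripts indicate further dependence. We write $\|\cdot\|_r$ and $\|\cdot\|_{r,I}$ for the norms of $L^r(\mathcal M)$ and $L^r(\mathcal M\times I)$, and we put
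$$\eta=\varepsilon^{1/3}.$$

## 3. Proof of Theorem 1

We treat all $\varepsilon\in[0,1]$ together. The first lemma justifies computations with measure-valued sources.

**Lemma 1.** *If $f\in\mathcal Y^n$ and $F\in C^2$, then $F(f)\in\mathcal Y$ and*
$$
\mathcal LF(f)=F_i(f)\,\mathcal Lf_i-F_{ij}(f)\langle\nabla f_i,\nabla f_j\rangle .
$$
*For $n=1$ it suffices that $F$ be $C^1$ and piecewise $C^2$. Moreover, $f^+\in\mathcal Y$ and Kato's inequality $\mathcal Lf^+\le 1_{\{f>0\}}\mathcal Lf$ holds. The same statements hold for $\mathcal P$.*

*Proof.* Mollify $f$ in $(x,y,t)$. The resulting $f^m$ is Lipschitz in all variables, so $\mathcal Lf^m_i$ can be tested with $F_i(f^m)\phi$. This gives the formula for $f^m$. We pass to the limit using uniform convergence of $f^m$, $L^2$ convergence of the gradients, and weak-$*$ convergence of the measures. The scalar statements follow by smoothing $F$. For $f^+$, use convex approximations whose derivatives converge pointwise to $1_{(0,\infty)}$. Then $1_{\{f>0\}}\mathcal Lf-\mathcal Lf^+$ is a nonnegative distribution, hence a measure. Testing with functions of $t$ shows that its mass is finite. ∎

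Let $e^{t\mathcal D}$ be the Neumann semigroup. On $I=(t_0,t_0+\tau)\subset(0,\mathcal T)$ define
$$\mathcal Gh(t)=\int_{t_0}^te^{(t-t')\mathcal D}h(t')\,dt'.$$
Testing with the backward heat flow gives Duhamel's formula $f=e^{(t-t_0)\mathcal D}f(t_0)+\mathcal G\mathcal Lf$ a.e. for $f\in\mathcal Y$. We use four classical facts, which also apply to $\mathcal D^u$. In (P3) and (P4) the boundary is removed by even reflection.

**(P1)** The kernel of $e^{t\mathcal D}$ is nonnegative and has mass one. It and its first spatial derivatives obey Gaussian bounds [LSU, Ch. IV]. Consequently, for $0\le\alpha\le1$,
$$
\|\mathcal Gh\|_{\infty,I}\le C\tau^{3/4}\|h\|_{10,I},\qquad
\|\nabla\mathcal Gh\|_{\infty,I}+\|\mathcal G\operatorname{div}Y\|_{\infty,I}\le C\tau^{1/4}\|(h,Y)\|_{10,I},
$$
$$
e^{t\mathcal D}(1+d\sigma)\le Ct^{-1/2},\qquad \|\nabla e^{t\mathcal D}f\|_\infty\le Ct^{(\alpha-1)/2}\|f\|_{C^{0,\alpha}} .
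$$

**(P2)** The Neumann problem with source in $L^{10}$, boundary datum in $W_{10}^{9/10,9/20}$ and compatible initial datum in $W^{9/5,10}$ has a solution in $W^{2,1}_{10}\subset C_tW^{9/5,10}\cap C^{3/2,3/4}$. Its norm is bounded by the norms of the data [LSU, Ch. IV, §9].

**(P3)** For $1<r<\infty$, we have $\|\nabla\mathcal G\operatorname{div}Y\|_{r,I}\le C_r\|Y\|_{r,I}$ [Kr].

**(P4)** Let $f$ be a bounded weak solution of $\mathcal Lf=\operatorname{div}Y+h$, where $Y\in L^\infty$, $|h|\le C|\nabla f|^2+h_0$ and $h_0\in L^5$. Away from the initial time, $f$ satisfies a Hölder estimate depending only on these bounds and on $\sup|f|$ [LSU, Ch. V, Thm. 1.1].

**Lemma 2.** *Let $f$ solve $\mathcal Lf=h+b\,d\sigma$ on $I$. Then*
$$
\|\nabla f\|_{\infty,I}\le C\big(\|\nabla f(t_0)\|_\infty+\sup|b|\big)+C\tau^{1/4}\big(\|h\|_{10,I}+\|\nabla_hb\|_{L^{10}(I;L^\infty)}\big). \tag{8}
$$
*The right-hand side also bounds the $\frac12$-Hölder seminorm of $f$ in time.*

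*Suppose in addition that $I=(0,t_*)$ and that $b$ is Lipschitz in space and $\frac12$-Hölder in time. Then $f\in W^{2,1}_{10}$ away from $t=0$, and on every subinterval of length $\tau$,*
$$
\mathcal G|\partial_tf|\le C_{f(0),h,b}\,\tau^{1/4}. \tag{9}
$$

*Proof.* The contribution of $h$ to (8) is covered by (P1). So are the horizontal derivatives, which commute with $\mathcal D$. For $h=0$ and smooth compatible data, $Z=a\partial_pf$ solves $\partial_tZ=\mu\Delta_hZ+a\partial_p^2Z$ with boundary values $\pm b$. The maximum principle and approximation of the data complete the proof of (8). Time regularity follows from Duhamel's formula and (P1).

For the second part, let $f_\tau(x,y,p)$ be a smoothing of $f(0)$ at scale $\sqrt\tau$. Let $\chi$ be smooth, zero on $(-\infty,\frac12]$ and one on $[1,\infty)$. The function $\chi(t/\tau)(f-f_\tau)$ solves a Neumann problem whose data vanish near $t=0$. Since $|f-f_\tau|=O(\sqrt\tau)$ for $t\le\tau$, these data have norm $O(\tau^{-1/2})$ in the spaces of (P2). Hence
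$$\|(\partial_tf,\nabla^2f)\|_{10,(\tau,t_*)}=O(\tau^{-1/2}).$$
By (P1), this proves (9) on intervals starting after time $\tau$. Any other interval of length $\tau$ lies in $(0,2\tau)$. A dyadic decomposition then bounds the potential by a multiple of $\sum_{j\ge0}(2^{-j}\tau)^{1/4}$. ∎

We next eliminate $S$. Since $N=c_{pd}+c_lq_T-c_\Delta q_v$ and $L=-c_\Delta\vartheta$, both phase changes cancel in $N\mathcal P\vartheta+\vartheta\mathcal PN$. Lemma 1 gives
$$
\begin{aligned}
\mathcal PH&=F+B_H-2\langle\nabla\vartheta,\nabla N\rangle,\\
\mathcal Pq_T&=-V\partial_p(\varrho q_r)+B_{q_v}+B_{q_c}+B_{q_r},\\
\mathcal Pq_r&=-V\partial_p(\varrho q_r)+S_{ac}+S_{cr}-S_{ev}+B_{q_r},
\end{aligned}\tag{10}
$$
where
$$
F=\frac{\widetilde RT}{p}\omega-c_lV\big(q_r\partial_pT+\vartheta\,\partial_p(\varrho q_r)\big),\qquad B_H=NB_T+\vartheta\big(c_{pv}B_{q_v}+c_lB_{q_c}+c_lB_{q_r}\big).
$$
Conversely, let $\xi\in\mathcal Y^3$ solve (10) with $U=\mathcal U(p,\xi)$. By Lemma 1, $U\in\mathcal Y^4$. Define the measure $S$ by the equation for $q_c$. Subtraction gives the equation for $q_v$, and the product rule for $H=N\vartheta$ gives the equation for $T$. Thus (10) with $U=\mathcal U(p,\xi)$ is equivalent to (1) and (3).

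For the velocity, put $\mathbb Ph=h-\nabla_h\Delta_h^{-1}\nabla_h\cdot\bar h$. This projection is bounded on $L^r$ for $1<r<\infty$ and commutes with $e^{t\mathcal D^u}$. Equation (2) is equivalent to
$$
\partial_tv-\mathcal D^uv=-\mathbb P(u\cdot\nabla v+f_0v^\perp)-\nabla_h(\varphi-\bar\varphi), \tag{11}
$$
where $\varphi=\int_p^{p_0}\widetilde RT\,dp'/p'$ and $\omega=\int_p^{p_0}\nabla_h\cdot v\,dp'$.

**Proposition 1.** *For $\varepsilon\in[0,1]$ and admissible data there is a solution on some interval $[0,\mathcal T_0]$. The time $\mathcal T_0$ and the solution's Lipschitz bound depend only on $\varepsilon$ and a bound for the data. Every solution satisfies $S\ge0$ on $\{T>T_{crit}\}$.*

*Proof.* In $S_{ev}$, $S_{cr}$ and (4), replace the factors $T,q_c,q_r$ by their positive parts. Use the unknown $Z=U$ if $\varepsilon>0$, and $Z=\xi$ if $\varepsilon=0$. In both cases $\mathcal LZ=h+b\,d\sigma$, where $b$ is locally Lipschitz in $(x,y,t,Z)$.

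Consider all pairs $(v,Z)$ on $[0,\tau]$ with the given initial values and
$$
\nabla_h\cdot\bar v=0,\qquad \|v\|_{C_tC^1}\le K,\qquad |Z-Z(0)|\le\delta,\qquad|\nabla Z|\le K .
$$
Fix $\delta$ so small that $\mathcal U$ is defined and $N,\widetilde R>0$. These pairs form a closed convex subset of $C_tC^1\times(C\cap L^2_tH^1)$. Insert such a pair in $h$, $b$ and the right-hand side of (11), and solve the linear problems. The sources and $\nabla_hb$ are bounded in terms of $K$, while the bound on $b$ is independent of $K$. By (P2) and Lemma 2, the set is mapped into itself if $K$ is large and then $\tau$ is small.

The image is precompact in $C_tC^1\times C$. Its elements also satisfy
$$
\iint|\nabla(Z_1-Z_2)|_A^2\le\sup|Z_1-Z_2|\iint|\mathcal L(Z_1-Z_2)|,
$$
which gives precompactness in $L^2_tH^1$. The map is continuous because $w\mapsto w^+$ is continuous on $H^1$. Schauder's theorem provides a fixed point.

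We check the signs. First, $S\le0$ on $\{s<0\}$. For $\varepsilon>0$ this follows from (4). For $\varepsilon=0$, $q_c$ vanishes on this relatively open set, so $S=-B_{q_c}\le0$ there. It follows that each $f\in\{q_v,q_c,q_r,q^*-q_v\}$ satisfies
$$
\mathcal Pf\ge-C_K(|f|+|\nabla f|)\quad\text{on }\{f<0\}.
$$
For $\varepsilon=0$ this set is empty when $f=q_c$ or $f=q^*-q_v$. Lemma 1 for $(f^-)^2$ and Grönwall's inequality give $f\ge0$.

Next, $S\ge0$ on $\{T\notin[0,T_{crit}]\}$, where $q_{vs}=0$. For $\varepsilon>0$ this again follows from (4). For $\varepsilon=0$, $q_v$ vanishes there, so $S=B_{q_v}\ge0$. This reasoning applies to every solution. The preceding argument with $f=T$ now gives $T\ge0$, and the positive parts can be removed. ∎

The a priori estimates are derived in the following setting, with constants independent of $t_*$.

**Assumption 1.** The pair $(v,U)$ is a solution on $[0,t_*]$, where $t_*\le\mathcal T$, for some $\varepsilon\in[0,1]$ and admissible data.

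Boundedness requires two lemmas. The first is an iteration of Moser–Alikakos type [Al].

**Lemma 3.** *Let $z\in\mathcal Y$ with $z(0)\le K$, and let $Y$ be spatially Lipschitz with $|Y|\le K$. If*
$$\mathcal Pz\le K(1+|\nabla z|^2+d\sigma)+\operatorname{div}Y\quad\text{on }\{z>K\},$$
*then $z\le C_K$, independently of $u$.*

*Proof.* Put $y=(z-K)^+$, $W=e^{my/2}$ and $J_m=\int(e^{my}-my)$. Then $\frac12\|W\|_2^2\le J_m\le\|W\|_2^2$. The transport term integrates to zero, so Lemma 1 gives
$$
J_m'+m^2\int W^2|\nabla y|_A^2\le Km\int W^2\big(1+|\nabla y|^2+m|\nabla y|\big)+Km\int_{\partial\mathcal M}W^2 .
$$
For $m\ge m_0(K)$, the Young and trace inequalities yield $J_m'+c\|\nabla W\|_2^2\le C_Km^2\|W\|_2^2$. This bounds $J_{m_0}$. Apply Nash's inequality $\|W\|_2^2\le\lambda\|\nabla W\|_2^2+C\lambda^{-3/2}\|W\|_1^2$ with $\lambda$ a small multiple of $m^{-2}$. We obtain
$$
J_m'+J_m\le C_Km^5J_{m/2}^2,\qquad J_m(0)=|\mathcal M| .
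$$
Iteration over $m=2^jm_0$ bounds $\sup_tJ_m^{1/m}$ uniformly in $j$, and hence bounds $y$. ∎

The second lemma provides the corrected potential temperature $Te^{-\Psi}$. Its concavity condition is in the spirit of the invariant regions of [CCS].

**Lemma 4.** *Let $M>0$. For sufficiently small $\iota>0$, the function*
$$
\Psi(q,p)=-\kappa(q)\ln\frac{p_0}{p}-\frac{2q_v^2}{E^2}-\iota\,(q_T^2+q_r^2)
$$
*satisfies, for $q\in[0,q^*]\times[0,M]^2$, $p\in[p_1,p_0]$ and $\dot q\in\mathbb R^3$,*
$$
\Psi_p=\frac\kappa p,\qquad \Psi_{q_c}\ge\Psi_{q_v},\qquad \Psi_{qq}[\dot q,\dot q]+\tfrac{73}{72}(\Psi_q\cdot\dot q)^2\le-c_\iota|\dot q|^2 .
$$

*Proof.* The first property is immediate. The second holds because converting vapor into cloud water decreases $\widetilde R$ and increases $N$.

For the third, let $\Psi_0$ be the function with $\iota=0$, and let dots denote derivatives in the direction $\dot q$. Let $x_1,x_2,x_3$ be the logarithmic derivatives of $R_d+R_vq_v$, $1+q_T$ and $N$. Put
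$$
y=x_2+x_3,\qquad n=\dot q_v/E,\qquad m=-4q_vn/E,\qquad k=\kappa\ln(p_0/p).
$$
We have $|x_1|\le|n|$. By (H2), $|m|\le\frac23|n|$ and $0\le k\le1$. Differentiation gives
$$
\dot\Psi_0=m-k(x_1-y),\qquad \ddot\Psi_0=-4n^2-k\big((x_1-y)^2-x_1^2+x_2^2+x_3^2\big).
$$
Using $k^2\le k$ and $x_2^2+x_3^2\ge y^2/2$, we find
$$
\begin{aligned}
\ddot\Psi_0+\dot\Psi_0^2&\le-4n^2+x_1^2+m^2+2k|m|(|x_1|+|y|)-\tfrac12ky^2\\
&\le-\tfrac{11}9n^2+\tfrac43k|n||y|-\tfrac12ky^2\le-\tfrac29n^2-\tfrac1{18}ky^2 .
\end{aligned}
$$
Since $\dot\Psi_0^2\le6n^2+2ky^2$, it follows that $\ddot\Psi_0+\frac{37}{36}\dot\Psi_0^2\le-n^2/18$. Young's inequality now gives
$$
\ddot\Psi+\tfrac{73}{72}\dot\Psi^2\le-\tfrac1{18}n^2-(2\iota-C_M\iota^2)(\dot q_T^2+\dot q_r^2). \qquad ∎
$$

**Proposition 2.** *Under Assumption 1, $|U|\le C$.*

*Proof.* Let $z=\ln(1+q_T)$ and $y=V\varrho q_r/(1+q_T)$. Then $|y|\le C$, and (10) gives
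$$\mathcal Pz\le-\partial_py-y\,\partial_pz+|\nabla z|_A^2+C\,d\sigma.$$
By (7) and Lemma 3, $q_T\le M$ for a constant $M$.

Take $\Psi$ from Lemma 4. Now let $z=\chi(T)-\Psi(q,p)$, where $\chi$ is smooth, nondecreasing and equal to $\ln T$ for $T\ge T_{crit}$. For large $K$, the set $\{z>K\}$ lies in $\{T>T_{crit}\}$. On this set $S\ge0$, $L<0$ and $S_{ev}=0$. Since $\mathcal Pp=\omega+O(1+d\sigma)$, Lemma 1 gives there
$$
\begin{aligned}
\mathcal Pz\le{}&\Big(\frac\kappa p-\Psi_p\Big)\omega+\Big(\frac{L}{NT}-\Psi_{q_c}+\Psi_{q_v}\Big)S\\
&+|\nabla\ln T|_A^2+\sum_iA_{ii}\Psi_{qq}[\partial_iq,\partial_iq]+C\big(1+|\nabla q|+|\nabla z|+d\sigma\big).
\end{aligned}
$$
The first term vanishes and the second is nonpositive. Moreover,
$$
|\nabla\ln T|_A^2\le\tfrac{73}{72}\sum_iA_{ii}(\Psi_q\cdot\partial_iq)^2+C(1+|\nabla z|^2).
$$
Lemma 4 supplies a term $-c|\nabla q|^2$, which absorbs $C|\nabla q|$. Thus $\mathcal Pz\le C(1+|\nabla z|^2+d\sigma)$ on $\{z>K\}$, and Lemma 3 bounds $T$. ∎

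To measure gradients we introduce
$$
G(t)=1+\|\nabla U\|_{\infty,(0,t)},\qquad \Lambda(t)=1+\Big(\int_0^t(1+\|u\|_{10}^{10})\,G^{10}\,dt'\Big)^{1/10}.
$$
The next proof exploits the two-dimensionality of the barotropic pressure, following [CT, CLT].

**Proposition 3.** *Under Assumption 1, $\|(u,\nabla v)\|_{r,(0,t_*)}\le C_r$ for all $r<\infty$. On $(0,t)$, the norm of $v$ in $W^{2,1}_{10}\cap C_tW^{9/5,10}$ is at most $CG(t)$.*

*Proof.* By Proposition 2, $\varphi$ and $\partial_p\Phi$ are bounded. Testing (11) with $v$ bounds $v$ in $L^\infty_tL^2\cap L^2_tH^1$.

Averaging (2) and taking the divergence gives $-\Delta_h\bar\Phi=\nabla_h\cdot(\nabla_h\cdot\overline{v\otimes v}+f_0\bar v^\perp)$. Hence
$$\|\nabla_h\bar\Phi\|_{L^{4/3}(\mathbb T^2)}\le C\|v\|_4(1+\|\nabla v\|_2).$$
The Minkowski and two-dimensional Gagliardo–Nirenberg inequalities give
$$
\big\|\overline{|v|^3}\big\|_{L^4(\mathbb T^2)}\le C\int\big\||v|^2\big\|_{L^6(\mathbb T^2)}^{3/2}dp\le C\|v\|_4\,\big\||v|^2\big\|_{H^1}.
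$$
Test (2) with $|v|^2v$, and integrate the term containing $\Phi-\bar\Phi=\varphi-\bar\varphi$ by parts. We obtain
$$
\frac d{dt}\|v\|_4^4+c\,\big\||v||\nabla v|\big\|_2^2\le C(1+\|\nabla v\|_2^2)(1+\|v\|_4^4).
$$
Thus $v$ is bounded in $L^\infty_tL^4$. Interpolation for $|v|^2$ bounds $v$ in $L^{20/3}$ of space-time.

Let $\zeta=\partial_pv$, which vanishes on $\partial\mathcal M$. We have
$$\partial_p(u\cdot\nabla v)=u\cdot\nabla\zeta+\zeta\cdot\nabla_hv-\zeta\,\nabla_h\cdot v.$$
Test (2) with $-\partial_p(|\zeta|^6\zeta)$, and integrate by parts to remove the horizontal derivatives from $v$ and $\partial_p\Phi$. This gives
$$
\frac d{dt}\|\zeta\|_8^8+c\int|\zeta|^6|\nabla\zeta|^2\le C+C\int(1+|v|^2)|\zeta|^8\le C+C\big\||\zeta|^4\big\|_4^2 .
$$
Interpolating $L^4$ between $L^2$ and $H^1$ and applying Grönwall's inequality bounds $\zeta$ in $L^\infty_tL^8$.

Suppose that $\nabla v$ is bounded in $L^r$ of space-time, with $r\ge2$. Then so is $\omega$, and $u\cdot\nabla v=v\cdot\nabla_hv+\omega\zeta$ is bounded in $L^{r_1}$, where $\frac1{r_1}=\frac1r+\frac3{20}$. By (P1) and Young's inequality, $\nabla\mathcal G$ maps $L^{r_1}$ to $L^{r_2}$ if $\frac1{r_1}-\frac1{r_2}<\frac15$. Use this in (11), with (P3) for the last term. Each step lowers $1/r$ by any amount below $\frac1{20}$, so every finite $r$ is reached. Finally, the right-hand side of (11) has $L^{10}$ norm at most $CG(t)$, and (P2) applies. ∎

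In particular, by Grönwall's inequality for $G^{10}$,
$$
G\le C\Lambda\quad\text{implies}\quad G\le C. \tag{12}
$$

**Proposition 4.** *Under Assumption 1, suppose that the solution extends the one from Proposition 1. Then $G(t_*)\le C_\varepsilon$. This includes $\varepsilon=0$.*

*Proof.* For $\varepsilon>0$, applying (8) to (3) gives $G\le C_\varepsilon\Lambda$, which suffices.

Let $\varepsilon=0$, so that $|\nabla U|\le C(1+|\nabla\xi|)$. Extend a bounded density $b$ on $\Gamma_0$ independently of $p$, and put $\chi=(p-p_1)/(p_0-p_1)$. Then $b\,d\sigma|_{\Gamma_0}=\chi'b-\operatorname{div}(\chi be_p)$. Thus (7), (10), (P1) and (P3) bound $\nabla q_T$ and $\nabla q_r$ in $L^{10}$. The equation for $H$ has the form required in (P4), with
$$
h_0=C\big(1+|u|^2+|\nabla q_T|^2+|\nabla q_r|^2\big)\in L^5 .
$$
Hence $\|H(t)\|_{C^{0,\alpha}}\le C$ for $t\ge\mathcal T_0/2$ and some $\alpha\in(0,1)$.

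By (8), $|\nabla q_T|+|\nabla q_r|\le C\Lambda$. For $\mathcal T_0\le t'\le t$ and $\tau\le\mathcal T_0/2$, apply Duhamel's formula to $H$ on $(t'-\tau,t')$. Estimate the initial value and the quadratic term by (P1), and the rest by (8):
$$
\|\nabla H(t')\|_\infty\le C\big(\tau^{(\alpha-1)/2}+\tau^{1/2}G(t)^2+\Lambda(t)\big).
$$
Choose $\tau=\lambda^2G(t)^{-2}$. Together with the bound on $[0,\mathcal T_0]$, this gives
$$G\le C_\lambda G^{1-\alpha}+C\lambda G+C\Lambda.$$
For a small fixed $\lambda$ we obtain $G\le C\Lambda$, and (12) applies. ∎

We turn to stability. The next proposition controls the distance from the constraint (1) and the heat potential of $|S|$. For $\varepsilon=0$, the expression $\varepsilon/(\varepsilon+t)$ means zero.

**Proposition 5.** *Under Assumption 1, let $(v,U)$ be bounded by $K$ in $L^\infty_tW^{1,\infty}$. Then*
$$
|\rho|\le C_K\Big(\eta+\frac\varepsilon{\varepsilon+t}\Big). \tag{13}
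$$
*On every interval $(t_0,t_0+\tau)$ with $t_0\ge\eta^2$,*
$$
\mathcal G|S|\le C_K(\sqrt\tau+\eta). \tag{14}
$$
*If $\varepsilon>0$, then with $k=\gamma_0\min\{C_{cd},C_{cn}\}$,*
$$
d^-\le q^*e^{-kt/\varepsilon}+C_K\sqrt\varepsilon . \tag{15}
$$

*Proof.* By (3), (10) and Lemma 1,
$$
|\mathcal L\xi|+|\mathcal Lw|+|\mathcal Lq_c-S|+|\mathcal Ld-S|\le C_K(1+d\sigma).
$$
In particular, $\xi$ and $w$ are $\frac12$-Hölder in time, with constant $C_K$.

Let $\varepsilon>0$. We have $S\ge kd^-/\varepsilon$ on $\{d<0\}$ and $S\le0$ elsewhere. Kato's inequality gives
$$
\mathcal Ld^-+\frac k\varepsilon d^-\le\mathcal Ld^-+S^+\le C_K(1+d\sigma). \tag{16}
$$
Since $\int_0^\infty e^{-\lambda t}t^{-1/2}dt=C\lambda^{-1/2}$, Duhamel's formula and (P1) prove (15). This also bounds $\rho^-=d^-$.

To bound $\rho$ from above, put
$$
z=q_c-\psi(w)-m(t),\qquad \psi(w)=\tfrac12\big(w+\sqrt{w^2+\eta^2}\big),\qquad m=M\Big(\eta+\frac\varepsilon{\varepsilon+t}\Big).
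$$
Here $w^+\le\psi\le w^++\eta$, $0\le\psi'\le1$ and $0\le\psi''\le1/\eta$. On $\{z>0\}$, both $q_c$ and $d$ are at least $z+m$, so $S\le-k(z+m)^2/\varepsilon$. On that set,
$$
\mathcal Lz+\frac{2km}{\varepsilon}z\le-\frac{km^2}\varepsilon-m'+\frac{C_K}\eta+C_K\,d\sigma .
$$
Because $\eta^3=\varepsilon$,
$$
\frac{m^2}{\varepsilon}\ge\frac{M^2}{\eta}+\frac{M^2\varepsilon}{(\varepsilon+t)^2},\qquad -m'=\frac{M\varepsilon}{(\varepsilon+t)^2}.
$$
For large $M=M(K)$ we therefore have $z(0)\le0$ and $\mathcal Lz^++\eta^{-2}z^+\le C_K\,d\sigma$. Thus $z^+\le C_K\eta$, which proves (13). For $\varepsilon=0$, (13) is trivial.

If $\varepsilon>0$, then (13) and (16) give $\mathcal GS^+\le C_K(\sqrt\tau+\eta)$. If $\varepsilon=0$, the same bound follows from $\mathcal Lq_c=\mathcal Lw^+\le|\mathcal Lw|$. In both cases $q_c=w^++O(\eta)$ for $t\ge\eta^2$, and so
$$
|\mathcal GS|\le\big|q_c(t)-e^{(t-t_0)\mathcal D}q_c(t_0)\big|+C_K\sqrt\tau\le C_K(\sqrt\tau+\eta).
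$$
The identity $|S|=2S^+-S$ gives (14). ∎

The following estimate is the core of both theorems.

**Proposition 6.** *Let $(v,U)$ be a solution with saturation adjustment, and let $(v',U')$ be a solution with parameter $\varepsilon\in[0,1]$. Suppose that both are bounded by $K$ in $L^\infty(0,t_*;W^{1,\infty})$. Write $\hat f=f'-f$ and*
$$\delta=\eta+\|\hat v(0)\|_{W^{1,\infty}}+\|\hat\xi(0)\|_\infty.$$
*Then*
$$
\|(\hat v,\hat\xi)\|_{\infty,(0,t_*)}+\|\nabla\hat v\|_{10,(0,t_*)}\le C_K\delta,\qquad |\hat U|\le C_K\Big(\delta+\frac\varepsilon{\varepsilon+t}\Big).
$$

*Proof.* In this proof, constants may depend on $K$. We may assume that $\delta$ is small, since the claim is otherwise trivial. The state is a smooth function of $(\xi,q_c)$, and $q_c=w^++\rho$. Hence
$$
|\hat U|\le C(|\hat\xi|+|\rho'|). \tag{17}
$$
Time regularity of $\xi$ and $\xi'$ gives $|\hat\xi|\le C\delta$ for $t\le\eta^2$. For $t\ge\eta^2$ put
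$$e(t)=\max_{\eta^2\le t'\le t}\|\hat U(t')\|_\infty,$$
and put $e(t)=0$ for $t<\eta^2$. By (13) and (17), $e(\eta^2)\le C\delta$.

*Step 1: the velocity.* Subtract the two copies of (11). The term $u'\cdot\nabla\hat v+\hat u\cdot\nabla v+f_0\hat v^\perp$ has $L^{10}$ norm at most $Cy(t)$, where $y=\|\hat v\|_{W^{1,10}}$.

Split the buoyancy term at time $\eta^2$. Before that time $\nabla_h\hat\varphi$ is bounded, so by (P1) it contributes at most $C\eta$ to $\hat v$ and $\nabla\hat v$. After that time $|\hat\varphi|\le Ce$, and we use (P1) and (P3). Thus
$$
y(t)\le y_0(t)+C\int_0^t(t-t')^{-1/2}y(t')\,dt',\qquad \|y_0\|_{L^{10}(0,t)}\le C(\delta+e(t)).
$$
Multiply by $e^{-\lambda t}$ with $\lambda$ large and apply Young's convolution inequality. This bounds $y$ in $L^{10}$. Another application of (P1) gives
$$
\|\hat v\|_{\infty,(0,t)}+\|(\hat u,\nabla\hat v)\|_{10,(0,t)}\le C(\delta+e(t)). \tag{18}
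$$

*Step 2: the enthalpy.* Put
$$
X=N\hat\vartheta+\vartheta\hat N=\hat H-\hat N\hat\vartheta,\qquad \mathcal F=N\mathcal L\vartheta+\vartheta\mathcal LN=-\operatorname{div}(uH)+F+B_H .
$$
The product rule gives
$$
\mathcal LX=\hat{\mathcal F}-\hat N\mathcal L\hat\vartheta-\hat\vartheta\mathcal L\hat N-2\langle\nabla N,\nabla\hat\vartheta\rangle-2\langle\nabla\vartheta,\nabla\hat N\rangle .
$$
In the last two terms, the factor without a hat belongs to the adjusted solution. That solution satisfies $|\partial_tU|\le C|\partial_t\xi|$, and (9) applies to $\xi$. In particular, $\operatorname{div}(A\nabla N)=\partial_tN-\mathcal LN$ is a measure. Therefore
$$
\langle\nabla N,\nabla\hat\vartheta\rangle=\operatorname{div}(\hat\vartheta A\nabla N)-\hat\vartheta\,(\partial_tN-\mathcal LN),
$$
and the same holds with $N$ and $\vartheta$ exchanged.

In $\hat F$, derivatives of $\hat U$ occur only in $q_r\partial_p\hat T+\vartheta\partial_p(\varrho\hat q_r)$. This equals $\partial_p(q_r\hat T+\vartheta\varrho\hat q_r)+O(|\hat U|)$, to which (7) applies. Altogether, for $t>\eta^2$ we have $\mathcal LX=\operatorname{div}Y+\mathfrak m$ with
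$$
|Y|\le C(e+|\hat u|),\qquad |\mathfrak m|\le C|\hat u|+Ce\,\big(1+d\sigma+|S|+|S'|+|\partial_t\xi|\big). \tag{19}
$$

*Step 3: total water and rain.* By (7) and (10), $\mathcal L\hat q_T$ has the same form. For rain we use monotonicity, as in [HKLT1]. Write $S_{ev}=\ell(p,U)q_r^\beta$, where $\ell\ge0$ is Lipschitz. Then $-\hat S_{ev}\operatorname{sgn}\hat q_r\le C|\hat U|$, and Kato's inequality gives
$$
\mathcal L|\hat q_r|\le-\operatorname{div}(u'|\hat q_r|)-V\partial_p(\varrho|\hat q_r|)+C|\hat u|+Ce(1+d\sigma).
$$
The right-hand side again has the form $\operatorname{div}Y+\mathfrak m$ with (19).

*Step 4: conclusion.* Let $t_0\ge\eta^2$ and $t\in[t_0,t_0+\tau]$. Apply Duhamel's formula to $X$, $\hat q_T$ and $|\hat q_r|$. Estimate the potentials by (P1), (9), (14) and (18). Using (13), (17) and $|\hat H|\le|X|+Ce^2$, we obtain
$$
e(t)\le C_*\big(e(t_0)+\delta+(\tau^{1/4}+\eta)\,e(t)+e(t)^2\big).
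$$
Fix $\tau$ with $C_*\tau^{1/4}\le\frac14$, and take $\delta$ so small that $C_*\eta\le\frac14$. As long as $C_*e(t)\le\frac14$, it follows that $e(t)\le4C_*(e(t_0)+\delta)$. The function $e$ is continuous on $[\eta^2,t_*]$, and at most $1+\mathcal T/\tau$ steps cover this interval. For small $\delta$, induction therefore gives $e(t_*)\le C\delta$. Together with (13), (17) and (18), this proves the proposition. ∎

*Proof of Theorem 1.* By Propositions 2–4, every extension of the local solution is bounded in $W^{9/5,10}\times W^{1,\infty}$ on its interval of existence within $[0,\mathcal T]$. Proposition 1 can therefore be reapplied with a fixed time step until $\mathcal T$ is reached. This argument works for each $\varepsilon\in[0,1]$.

For $\varepsilon=0$, the regularity of $\xi$ follows from (10) and Lemma 2. Proposition 6 with $\varepsilon=0$ gives uniqueness. Since the a priori bounds are uniform on bounded sets of data, it also gives the Lipschitz dependence. ∎

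**Remark 2.** The measure $S$ can be identified away from the boundary and from degenerate edge points. It vanishes in clear air, where $w<0$. In the cloud, where $w>0$, inserting $q_v=q_{vs}(p,T)$ in (3) gives
$$
\Big(1+\frac LN\partial_Tq_{vs}\Big)S=-\Big(\partial_pq_{vs}+\frac{\kappa T}p\partial_Tq_{vs}\Big)\omega+\partial_Tq_{vs}\Big(\frac{c_lq_r}NV\partial_pT-\mathcal DT\Big)+\mathcal D\big[q_{vs}(p,T)\big].
$$
The first term on the right is condensation by moist adiabatic ascent, on which the closure in [CZH] is based. On the regular part of the cloud edge, Lemma 1 and the coarea formula show that $S$ has the surface density $-|\nabla w|_A^2/|\nabla w|$. Thus $S$ is in general not a function, and the Lipschitz regularity of $U$ cannot be improved to $C^1$.

## 4. Proof of Theorem 2

Global existence for $\varepsilon>0$ was shown above. To apply Proposition 6 we need a Lipschitz bound independent of $\varepsilon$. We obtain it by a continuity argument that uses the limit solution.

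**Proposition 7.** *For fixed admissible data, every solution with $\varepsilon\in(0,1]$ satisfies $G(\mathcal T)\le C$.*

*Proof.* The proof of Proposition 4 applies to every solution with $\varepsilon>0$, and its bound is uniform for $\varepsilon$ away from zero. It therefore suffices to consider small $\varepsilon$.

By Lemma 2, $G$ is continuous on $(0,\mathcal T]$ and $G(0+)\le C$. Let $K$ be large, and suppose that $G\le K$ on $(0,t_*]$. We shall show that $G\le C$ there for $\varepsilon\le\varepsilon_0(K)$, with $C$ independent of $K$. Taking $K>C$ then proves the claim. By Propositions 2 and 3, both Proposition 5 and Proposition 6 apply on $[0,t_*]$.

*Step 1: the conserved variables.* We have $|\xi^\varepsilon-\xi|\le C_K\eta$. For $t>\eta$, apply Duhamel's formula to (10) on $(t-\eta,t)$, and split the initial value as $\xi+(\xi^\varepsilon-\xi)$. By (P1) and (8),
$$
\|\nabla\xi^\varepsilon(t)\|_\infty\le C\big(1+\|\nabla\xi(t-\eta)\|_\infty\big)+C_K(\eta^{1/2}+\eta^{1/4}).
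$$
For $t\le\eta$, use (8) from time zero. Hence $|\nabla\xi^\varepsilon|\le C$ for $\varepsilon\le\varepsilon_0(K)$.

*Step 2: cloud water.* We drop the superscript $\varepsilon$ and regard $s$ as a function of $(p,\xi,q_c)$. By (5), $\partial s/\partial q_c\le-\gamma_0$. Let $\partial$ be one of $\pm\partial_x,\pm\partial_y,\pm\partial_p$. Then
$$
\varepsilon\,\partial S=\big(C_{cd}q_c+C_{cn}1_{\{s>0\}}\big)\partial s+C_{cd}\,s\,\partial q_c\quad\text{a.e.}
$$
By Step 1 there is $C_1$, independent of $K$, such that $\partial s\le-\frac12\gamma_0\partial q_c$ wherever $\partial q_c\ge C_1$. At such points, $s^+\le\gamma_1d^-$ and (15) give, for small $\varepsilon$,
$$
\partial S\le\frac1\varepsilon\Big(C_{cd}s^+-\frac{\gamma_0C_{cn}}2\Big)^+\partial q_c\le\lambda(t)\,\partial q_c,\qquad \lambda=\frac C\varepsilon1_{\{t\le C\varepsilon\}} . \tag{20}
$$
Note that $\int\lambda\,dt\le C$.

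Split $q_c=c_1+c_2$, where $c_2=\mathcal GS$ with initial time zero. By (8), $|\nabla c_1|\le C\Lambda$. If $\partial$ is horizontal, then $Z=\partial c_2$ solves $\mathcal LZ=\partial S$. If $\partial$ is vertical, then $Z=a\,\partial c_2$ is a weak solution of
$$
a^{-1}(\partial_tZ-\mu\Delta_hZ)-\partial_p^2Z=\partial S,\qquad Z|_{\partial\mathcal M}=0 .
$$
In both cases $Z(0)=0$.

Fix $t\le t_*$ and a large constant $C_2$. At times before $t$, the inequality $Z>C_2\Lambda(t)$ implies $C_1\le\partial q_c\le CZ$. By (20), it then implies $\partial S\le C\lambda Z$. Test the equation for $Z$ at time $t'$ with
$$
\Big(Z-C_2\Lambda(t)\exp\Big(C\int_0^{t'}\lambda\Big)\Big)^+ .
$$
Grönwall's inequality shows that this function vanishes. Thus $|\nabla q_c|\le C\Lambda$. With Step 1 we obtain $G\le C\Lambda$, and (12) gives $G\le C$ independently of $K$. ∎

*Proof of Theorem 2.* Propositions 2, 3 and 7 give the uniform bound. The two solutions have the same initial velocity and the same initial conserved variables. Proposition 6 with $\delta=\eta$ therefore gives the error estimates.

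It remains to prove optimality. Let $(\mathbf x_0,t_0)$ be a regular cloud edge point, and put $\mathbf n=\nabla w(\mathbf x_0,t_0)\neq0$. Suppose that $\|U^\varepsilon-U\|_{L^\infty(\mathcal O)}=o(\eta)$ along a sequence. Near this point $w\in W^{2,1}_{10}\subset C^{3/2,3/4}$, and $q_c=w^+$. Hence
$$
c_\eta(\mathbf x,t)=\eta^{-1}q_c^\varepsilon(\mathbf x_0+\eta\mathbf x,\,t_0+\eta^2t)\longrightarrow(\mathbf n\cdot\mathbf x)^+
$$
uniformly for $|\mathbf x|,|t|\le1$.

For the limit solution, both $q_c$ and $s$ vanish at $(\mathbf x_0,t_0)$. Thus $q_c^\varepsilon$ and $s^\varepsilon$ are $O(\eta)$ on the corresponding small cylinder. By (4), $S^\varepsilon\ge-C\eta^2/\varepsilon=-C/\eta$ there. The transport term and the other sources in the equation for $q_c^\varepsilon$ are uniformly bounded, so
$$
\partial_tc_\eta-\nabla\cdot\big(A(\mathbf x_0+\eta\mathbf x)\nabla c_\eta\big)\ge-C .
$$
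Passing to the limit gives $\nabla\cdot\big(A(\mathbf x_0)\nabla(\mathbf n\cdot\mathbf x)^+\big)\le C$ in distributions on the unit ball. The left-hand side is a positive multiple of surface measure on a plane, so this is impossible. ∎

**Remark 3.** Regular cloud edge points do occur. Suppose that the initial data are smooth and that $w(\cdot,0)$ has an interior zero with nonzero gradient. By Duhamel's formula and (P1), $\nabla\xi$ is continuous up to $t=0$ near that point. A regular zero of $w$ therefore persists for small positive times.
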